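\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\sM}{\mathcal{M}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\arcsinh}{arcsinh}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem*{definition*}{Definition}

\begin{document}

\title[A short proof of the optimal lower bound on $\lambda_1$]
{A short proof of the optimal lower bound for first eigenvalues of Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
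Wu and Xue proved that a closed hyperbolic surface $X_g$ of genus $g$ has first
eigenvalue at least a universal constant times $\sL_1(X_g)/g^2$, where
$\sL_1(X_g)$ is the length of a shortest separating multi-geodesic. We give a
short proof of this theorem, with the constant $1/625$. It combines Cheeger's
coarea argument with a length--area estimate for level curves in annular covers,
and needs neither a thick-thin decomposition nor elliptic estimates.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_g$ be a closed oriented hyperbolic surface of genus $g\geq 2$, that is, a
point of the moduli space $\sM_g$, and write
\[0=\lambda_0(X_g)<\lambda_1(X_g)\leq\lambda_2(X_g)\leq\cdots\]
for the spectrum of its Laplacian. By examples of Buser \cite{Bus77}, the first
$2g-3$ positive eigenvalues can all be as small as one likes, whereas
$\lambda_{2g-2}(X_g)>\frac14$ by a theorem of Otal-Rosas \cite{OR09}. The size of
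the small eigenvalues is governed by the following lengths.

\begin{definition*}
For $1\leq i\leq 2g-3$, let $\sL_i(X_g)$ be the least total length of a family of
disjoint simple closed geodesics whose complement in $X_g$ has $i+1$ components.
\end{definition*}

Schoen-Wolpert-Yau \cite{SWY80} bounded the ratio $\lambda_i(X_g)/\sL_i(X_g)$
above and below by positive constants depending on the genus, and Dodziuk-Randol
\cite{DR86} found a second proof. For $i=1$, the optimal dependence of the lower
bound on $g$ was obtained by Wu-Xue \cite{WX21}. The purpose of this article is to
give a simpler proof of their theorem. The proof also supplies an explicit constant.

\begin{theorem}[Wu-Xue]\label{mt-1}
For all $g\geq2$ and all $X_g\in\sM_g$,
\[\lambda_1(X_g)\geq \frac{1}{625}\cdot\frac{\sL_1(X_g)}{g^2}.\]
\end{theorem}

Cheeger's inequality \cite{Che70} alone gives a bound of order $\sL_1(X_g)^2/g^2$,
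so the difficulty is to get the first power of $\sL_1(X_g)$ when this length is
small. The proof in \cite{WX21} builds on \cite{DR86}. It constructs a modified
thick-thin decomposition, controls the oscillation of an eigenfunction on each
thick piece by elliptic estimates along chains of balls, shows that the
eigenfunction does not concentrate in the collars, and ends with a combinatorial
lemma on intervals. The Dodziuk-Randol method is also the basis of the later bounds
of He-Wu \cite{HW22} for $\lambda_2$ and of Hassannezhad-M\'etras-Perrin
\cite{HMP24} for Steklov eigenvalues.

We use none of these four steps. Instead we sort the level sets of an arbitrary
smooth function $u$ into two kinds. If the geodesics homotopic to the level curves
have total length less than $\sL_1(X_g)$, then the level set satisfies the
isoperimetric inequality of the hyperbolic plane, $\text{area}\leq\text{length}$,
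and Cheeger's argument applies to it. The remaining levels form a set of small
measure. The reason is that level curves are disjoint, so the essential ones lie in
at most $3g-3$ homotopy classes, and the curves in one class can be lifted
simultaneously to an annular cover, which is conformally a flat cylinder.

The ingredients are classical. The treatment of disks and annuli is the usual one
for Cheeger constants of surfaces; compare \cite{SWY80} and \cite[Section 3]{WX21}.
The estimate in the annular cover is the length--area argument behind Maskit's
inequality \cite{Mas85}, which says that extremal length is at least hyperbolic
length divided by $\pi$. The summation of square roots of lengths over at most
$3g-3$ geodesics is taken from \cite[Section 4]{WX21}, where it is applied to short
collars. Extremal length, for curves joining two small disks, was used by
Gross-Lachman-Nachmias \cite{GLN24} to prove a different bound on small eigenvalues
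in terms of the injectivity radius. Our contribution is to apply the length--area
estimate to the homotopy classes of level curves, inside Cheeger's argument.

\subsection*{Plan of the paper}
Section \ref{sec-prel} recalls standard facts. Section \ref{sec-level} proves one
estimate for each of the two kinds of level sets, and Section \ref{sec-mt-1}
deduces Theorem \ref{mt-1} from them. Section \ref{sec-opti}, which is not needed
for the proof, checks on the example of Wu-Xue that the bound is optimal.

\section{Preliminaries}\label{sec-prel}

Throughout, $V=\Vol(X_g)=4\pi(g-1)$ and $\sL_1=\sL_1(X_g)$. We write $\|\cdot\|$
for the $L^2$ norm on $X_g$ and $|I|$ for the Lebesgue measure of $I\subset\R$.

\subsection{Curves on hyperbolic surfaces}\label{sec-curves}
Curves are unoriented, homotopies are free, and \emph{essential} means not
contractible. We use the following textbook facts; see \cite{Buser92,Eps66}.
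\begin{enumerate}
\item A contractible simple closed curve bounds a disk. Two disjoint homotopic
essential simple closed curves bound an annulus.
\item An essential simple closed curve is homotopic to a unique closed geodesic,
which is simple. The geodesics of two disjoint such curves are equal or disjoint. A
family of disjoint simple closed geodesics has at most $3g-3$ members.
\item A non-empty family of disjoint simple closed geodesics whose sum vanishes in
$H_1(X_g;\Z/2)$ has total length at least $\sL_1$.
\end{enumerate}
For (3), note that the family separates $X_g$, since otherwise some loop would
cross it exactly once. A minimal separating subfamily leaves two components.

\subsection{Annular covers}
Let $\gamma$ be a simple closed geodesic of length $\ell$. The cover of $X_g$
associated with $\gamma$ is $C_\gamma=\H/\langle z\mapsto e^{\ell}z\rangle$. In the
coordinates $z=e^{s+i\theta}$,
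\begin{equation}\label{cover}
C_\gamma=(\R/\ell\Z)\times(0,\pi),\qquad\text{with metric}\quad
\frac{ds^2+d\theta^2}{\sin^2\theta}.
\end{equation}
By the lifting criterion, every embedded disk in $X_g$, and every embedded annulus
with core homotopic to $\gamma$, lifts to an isometric copy of itself in $C_\gamma$.

\begin{lemma}\label{iso}
Let $P\subset X_g$ be a compact disk, or a compact annulus with essential core,
with smooth boundary. Then $\Vol(P)\leq\length(\partial P)$.
\end{lemma}

\begin{proof}
Lift $P$ to some $C_\gamma$. There the area form is $d(\cot\theta\,ds)$, and the
$1$-form $\cot\theta\,ds$ has norm $|\cos\theta|\leq1$. Apply Stokes' theorem.
\end{proof}

\subsection{An upper bound for $\sL_1(X_g)$}
Bers' theorem, in the form given by Buser \cite[Chapter 5]{Buser92}, states that
$X_g$ has a pants decomposition by geodesics of length at most $26(g-1)$. The
boundary of one pair of pants consists of at most three geodesics and separates
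$X_g$. Hence, as noted in \cite{WX21},
\begin{equation}\label{bers}
\sL_1\leq 78(g-1)\leq 20g^2.
\end{equation}

\section{Two estimates for level sets}\label{sec-level}

In this section $u$ is any smooth real function on $X_g$. For a regular value $t$,
the level set $u^{-1}(t)$ is a finite, possibly empty, union of disjoint smooth
simple closed curves.

\begin{definition}
For a regular value $t$, let $\Gamma_t$ be the set of closed geodesics homotopic to
essential components of $u^{-1}(t)$, each geodesic being counted once. Let $S$ be
the set of regular values $t$ for which
\[\sum_{\gamma\in\Gamma_t}\length(\gamma)\geq\sL_1.\]
\end{definition}

The first estimate concerns the levels outside $S$.

\begin{proposition}\label{outside}
If $t\notin S$ is a regular value, then
\[\min\big\{\Vol\{u\geq t\},\ \Vol\{u\leq t\}\big\}\leq\length(u^{-1}(t)).\]
\end{proposition}

\begin{proof}
Group the essential components of $u^{-1}(t)$ into homotopic pairs, so that at most
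one curve is left over in each homotopy class. Choose an annulus bounded by each
pair and a disk bounded by each contractible component, and call these
$P_1,\dots,P_k$. They may overlap, but each component of $u^{-1}(t)$ is used at
most once, so Lemma \ref{iso} gives
\[\Vol(P_1\cup\dots\cup P_k)\leq\length(u^{-1}(t)).\]

Consider the mod $2$ chain $W=\{u\geq t\}+P_1+\dots+P_k$. Its boundary is the sum
of the leftover curves. The geodesics of these curves are therefore distinct,
disjoint members of $\Gamma_t$ whose sum vanishes in $H_1(X_g;\Z/2)$. Their total
length is less than $\sL_1$ because $t\notin S$. By fact (3) of Section
\ref{sec-curves}, there are no leftover curves. Thus $\partial W=0$, and $W$ is
either $0$ or $X_g$. The $P_i$ cover $\{u>t\}$ in the first case and $\{u<t\}$ in
the second.
\end{proof}

The second estimate says that $S$ is small if $u$ has small energy.

\begin{proposition}\label{inside}
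The set $S$ is open, and
\[|S|\leq\sqrt{\frac{3\pi(g-1)}{\sL_1}}\;\|\nabla u\|.\]
\end{proposition}

\begin{proof}
The regular values form an open subset of $\R$. Over each of its component
intervals $J$, the map $u$ is a proper submersion, so each component of $u^{-1}(J)$
is an open annulus fibered over $J$ by level curves. Call these annuli
\emph{bands}. In particular $\Gamma_t$ is constant on $J$, and $S$ is open.

The bands are pairwise disjoint, so the essential ones have cores homotopic to
geodesics $\gamma_1,\dots,\gamma_m$ with $m\leq 3g-3$. Let $\ell_j$ be the length
of $\gamma_j$, let $U_j$ be the union of the bands with core homotopic to
$\gamma_j$, and put $I_j=u(U_j)$. The sets $U_j$ are disjoint, and a regular value
$t$ lies in $I_j$ exactly when $\gamma_j\in\Gamma_t$.

Fix $j$ and choose one lift to $C_{\gamma_j}$ of each band in $U_j$. The lifts are
disjoint because their projections are, so we may regard $U_j$ as an open subset of
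$C_{\gamma_j}$. Let the subscript $0$ refer to the flat metric $ds^2+d\theta^2$ on
this cylinder, which has total area $\pi\ell_j$. For $t\in I_j$, the set
$U_j\cap u^{-1}(t)$ contains a curve that goes around the cylinder, so its flat
length is at least $\ell_j$. The coarea formula and the Cauchy-Schwarz inequality
give
\[\ell_j|I_j|\leq\int_{U_j}|\nabla_0u|\,dA_0
\leq\Big(\pi\ell_j\int_{U_j}|\nabla_0u|^2\,dA_0\Big)^{1/2}.\]
By \eqref{cover} and the conformal invariance of the Dirichlet integral, the last
integral equals the hyperbolic energy $E_j=\int_{U_j}|\nabla u|^2$. Hence
\begin{equation}\label{one-class}
\sqrt{\ell_j}\,|I_j|\leq\sqrt{\pi E_j}.
\end{equation}

For $t\in S$ we have
$\sum_{j:\,t\in I_j}\sqrt{\ell_j}\geq\big(\sum_{j:\,t\in I_j}\ell_j\big)^{1/2}
\geq\sqrt{\sL_1}$. Integrating this over $S$ and using \eqref{one-class}, we get
\[\sqrt{\sL_1}\,|S|\leq\sum_{j=1}^m\sqrt{\ell_j}\,|I_j|
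\leq\sum_{j=1}^m\sqrt{\pi E_j}\leq\sqrt{\pi m}\;\|\nabla u\|.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{mt-1}}\label{sec-mt-1}

\begin{proof}[Proof of Theorem \ref{mt-1}]
Let $\varphi$ be an eigenfunction for $\lambda_1=\lambda_1(X_g)$. Subtract a median
from $\varphi$ to obtain a function $u$ for which $\{u>0\}$ and $\{u<0\}$ both have
area at most $V/2$. Since $\varphi$ has mean zero, $\|u\|\geq\|\varphi\|>0$, and so
\begin{equation}\label{rayleigh}
\|\nabla u\|\leq\sqrt{\lambda_1}\,\|u\|.
\end{equation}
Put $\Omega_t=\{u\geq t\}$ for $t>0$ and $\Omega_t=\{u\leq t\}$ for $t<0$. Then
$\Vol(\Omega_t)\leq V/2$, and
\[\|u\|^2=\int_{\R}2|t|\Vol(\Omega_t)\,dt.\]
We split this integral according to whether $t\in S$. Almost every $t$ is a regular
value, by Sard's theorem. Thus Proposition \ref{outside} and the coarea formula give
\begin{align*}
\int_{\R\setminus S}2|t|\Vol(\Omega_t)\,dt
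&\leq\int_{\R}2|t|\length(u^{-1}(t))\,dt\\
&=2\int_{X_g}|u|\,|\nabla u|\leq 2\|u\|\,\|\nabla u\|.
\end{align*}
On $S$ we use the bound
\[2|t|\Vol(\Omega_t)\leq2\int_{\Omega_t}|u|\leq\sqrt{2V}\,\|u\|,\]
which holds for every $t\neq0$. Add the two contributions, divide by $\|u\|$, and
apply Proposition \ref{inside} with $V=4\pi(g-1)$:
\[\|u\|\leq2\|\nabla u\|+\sqrt{2V}\,|S|
\leq\Big(2+\frac{2\sqrt6\,\pi(g-1)}{\sqrt{\sL_1}}\Big)\|\nabla u\|.\]
Finally, $2\sqrt6\,\pi<16$, and $2\leq 9g/\sqrt{\sL_1}$ by \eqref{bers}. So
\eqref{rayleigh} yields
\[\frac{1}{\sqrt{\lambda_1}}\leq 2+\frac{16(g-1)}{\sqrt{\sL_1}}
\leq\frac{25g}{\sqrt{\sL_1}}.\qedhere\]
\end{proof}

\section{An optimal example}\label{sec-opti}

Wu-Xue \cite{WX18,WX21} showed, using a chain of tori, that Theorem \ref{mt-1} is
sharp up to the constant. For completeness we recall their surface and give a
direct computation.

\begin{proposition}
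For every $g\geq2$ and $0<\ell\leq1$ there is a surface $\mathcal X_g\in\sM_g$ with
$\sL_1(\mathcal X_g)=\ell$ and $\lambda_1(\mathcal X_g)\leq 3\ell/g^2$.
\end{proposition}

\begin{proof}
From $2g-2$ pairs of pants with all cuffs of length $\ell$, assemble one-holed tori
$Y_1,Y_g$ and two-holed tori $Y_2,\dots,Y_{g-1}$. Glue $Y_j$ to $Y_{j+1}$ along a
cuff $\gamma_j$, for $1\leq j<g$, to obtain $\mathcal X_g$. By the collar lemma
\cite[Theorem 4.1.1]{Buser92}, the cuffs have disjoint embedded collars of
half-width $\arcsinh(1/\sinh(\ell/2))>1$. Any simple closed geodesic other than a
cuff crosses one of these collars and so is longer than $2$. As $\gamma_1$
separates, $\sL_1(\mathcal X_g)=\ell$.

The $1$-neighborhood $N_j$ of $\gamma_j$ has area $2\ell\sinh1$. Let $f$ equal $j$
on the part of $Y_j$ outside these neighborhoods, and let it increase from $j$ to
$j+1$ across $N_j$, linearly in the signed distance to $\gamma_j$. Then
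\[\|\nabla f\|^2=\tfrac12(g-1)\,\ell\sinh1.\]
Each set $\{f=j\}$, $1\leq j\leq g$, has area at least $2\pi-2\sinh1>3$. If
$\bar f$ is the mean of $f$, it follows that
\[\|f-\bar f\|^2\geq3\sum_{j=1}^g(j-\bar f)^2\geq\tfrac14\,g(g^2-1).\]
The Rayleigh quotient of $f-\bar f$ is therefore at most
$\frac{2\ell\sinh1}{g(g+1)}\leq\frac{3\ell}{g^2}$.
\end{proof}

\end{document}
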